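\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\SHR}{\mathtt{SHR}}
\newcommand{\LR}{\mathtt{LR}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Sharp Rates for Federated Nonparametric Testing\\ under Arbitrary Differential Privacy Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study signal detection in the white-noise-with-drift model when each of $m$ servers holds $n$ observations and releases an $(\epsilon,\delta)$-differentially private transcript. Cai, Chakraborty and Vuursteen gave the minimax separation rate up to a polylogarithmic factor, for $\epsilon\le1$ and polynomially small $\delta$. We determine the rate up to constants for all $\epsilon\ge0$ and $\delta\in[0,1]$, with and without shared randomness. In the earlier range, no logarithmic factor is needed and pure differential privacy is optimal, provided the budget exceeds a threshold below which no signal can be detected. For larger $\delta$, new regimes appear. The lower bound comes from a maximum principle for the power function. As a special case we obtain the sample complexity of centrally private Gaussian mean testing up to constants.
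\end{abstract}

\section{Introduction}

Suppose that sensitive data are spread over many institutions, each of which may publish only a differentially private (DP) summary. How weak a signal can still be detected? Cai, Chakraborty and Vuursteen \cite{CCV} studied this question in the white-noise-with-drift model. They found a separation rate with several phase transitions, which depends on whether the servers share randomness.

With $N$ observations in total, their bounds on the squared radius differ by a factor $\log\log(N)\log^{3/2}(N)\log(1/\delta)$. They assume that $N^{-1}<\epsilon\le1$ and that $\delta$ is polynomially smaller than $1/N$, and their upper bound is void at $\delta=0$. In this paper we close the gap and remove these restrictions.

\subsection{Federated privacy-constrained testing}

There are $m$ servers and $N=mn$ observations. Server $j$ holds $X^{(j)}=(X^{(j)}_i)_{i\le n}$. It releases a transcript $Y^{(j)}$, computed from its data, its own randomness and a public variable $U$ that is independent of the data. A test $T\in\{0,1\}$ is a possibly randomized function of $U$ and the transcripts.

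\begin{definition}
The transcript $Y^{(j)}$ is $(\epsilon,\delta)$-DP if, for all $u$, all measurable $\cA$ and all data sets $x,x'$ that differ in one observation,
\[
\P(Y^{(j)}\in\cA\mid X^{(j)}=x,U=u)\le e^\epsilon\,\P(Y^{(j)}\in\cA\mid X^{(j)}=x',U=u)+\delta .
\]
\end{definition}

Let $\mathscr T_\SHR^{(\epsilon,\delta)}$ be the class of protocols in which every transcript is $(\epsilon,\delta)$-DP. Let $\mathscr T_\LR^{(\epsilon,\delta)}$ be the subclass with constant $U$, which has local randomness only. The symbol $\star$ stands for either $\SHR$ or $\LR$. We exclude the trivial case $\epsilon=\delta=0$.

\subsection{Problem formulation}

In wavelet coordinates, the observations $dX_t=f(t)\,dt+\sigma\,dW_t$ become
\[
X^{(j)}_{lk;i}=f_{lk}+\sigma Z^{(j)}_{lk;i},\qquad l\ge1,\quad k=1,\dots,2^l,
\]
with i.i.d.\ standard normal noise. Fix $s,R>0$, $2\le p\le\infty$ and $1\le q\le\infty$. The Besov norm $\|f\|_{\mathcal B^s_{p,q}}$ is the $\ell_q$-norm of the sequence $2^{l(s+1/2-1/p)}\|(f_{lk})_k\|_p$, $l\ge1$. We test $f=0$ against
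\[
H^{s,R}_\rho=\{f:\ \|f\|_2\ge\rho,\ \|f\|_{\mathcal B^s_{p,q}}\le R\}.
\]
The minimax risk is
\[
\cR_\star(\rho)=\inf_{T\in\mathscr T_\star^{(\epsilon,\delta)}}\Big\{\P_0(T=1)+\sup_{f\in H^{s,R}_\rho}\P_f(T=0)\Big\},
\]
where a supremum over the empty set is zero.

\subsection{Main results and our contribution}

Define
\begin{equation}\label{eq:par}
\eta=n(\epsilon\wedge\epsilon^2),\qquad \zeta=\sqrt n\,\delta,\qquad
\nu=\sqrt m\wedge\Big(\sqrt{m\eta}+\big(m\zeta\wedge\sqrt{m\zeta}\big)\Big),
\end{equation}
and write $r_a(x)=(\sigma^2/(nx))^{2s/(2s+a)}$, with $r_a(0)=\infty$. We show that the separation rates are
\begin{align}
\rho_\SHR^2&=r_{1/2}(m)+\min\Big\{r_1\big(m(\eta\wedge\sqrt\eta)+m\zeta\big),\ r_{1/2}(\nu+m\delta)\Big\}+\frac{\sigma^2}{n\nu^2},\label{eq:shr}\\
\rho_\LR^2&=r_{1/2}(m)+\min\Big\{r_{3/2}(m\eta),\ r_1(m\zeta),\ r_{1/2}(\nu+m\delta)\Big\}+\frac{\sigma^2}{n\nu^2},\label{eq:lr}
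\end{align}
up to constants, whenever $n\nu^2$ is large. When $n\nu^2$ is small, no signal can be detected. The precise statement is Theorem \ref{thm:main}.

In the range considered in \cite{CCV}, these formulas reduce to the rates stated there. All logarithmic factors disappear, and the rates are attained with $\delta=0$. The regimes with $\epsilon>1$ or large $\delta$, and the threshold on $n\nu^2$, are new. The H\"older case $p=\infty$ is included at no extra cost. We also show that under pure DP, sequential interaction does not improve on shared randomness.

Two ideas drive the proofs. For the upper bound, we construct statistics whose \emph{global} sensitivity has the optimal order, and we bound the Laplacian of their mean. This avoids union bounds over observations or signal sizes. For the lower bound, we bound the Hessian of the power function of an arbitrary test and apply a maximum principle. No prior or mixture likelihood is needed.

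\subsection{Related work}\label{sec:related}

The non-private theory is presented in \cite{IS}, and locally private density testing is studied in \cite{LLL}. Centrally private Gaussian mean testing was studied by Canonne et al.\ \cite{CKMUZ} and Narayanan \cite{Nar}. The latter gave a lower bound and matched it up to polylogarithmic factors. Such factors are also present in the recent work of Hung \cite{Hung} on regression. Kim \cite{Kim} obtained rates without logarithms for a different problem, two-sample density testing under central DP. The cost of adaptation in federated density estimation is determined in \cite{CCV2}.

Several of our ingredients have precedents. Splitting the analysis into a low-budget and a high-budget strategy is from \cite{CCV}. Shared random projections, and the use of the least informative directions against local randomness, come from \cite{ACT1,ACT2,SVZ,CCV}. Procedure II is an exponential mechanism \cite{MT}, and for $n=1$ it resembles the sphere mechanism of \cite{DJW}. Lipschitz extensions are used for testing in \cite{CKMUZ,Nar,CCV}, and extensions defined through subsets of the data appear in \cite{LRSS}. A maximum of bounded scores over directions is used for sparse alternatives in \cite{Hung}. Lemma \ref{lem:matrix} sharpens the Fisher information bounds of \cite{BCO,CWZ,CCV}. Driving half of the coordinates to the boundary of a cube is an idea familiar from partial colouring \cite{LM}.

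We do not use the lower bound of \cite{CCV}, because one step of its proof in the arXiv version fails as stated. Step 3 there bounds the second moment of the mixture likelihood ratio by $\mathrm A_u^\pi\mathrm B_u^\pi$, through a Brascamp--Lieb type inequality. Take $n=1$ and $m\ge2$, and let every server apply randomized response to $\ind\{|X_{11}|>\sigma\}$. By symmetry the Fisher information at zero vanishes, so $\mathrm A_u^\pi=1$. Let $k(f,g)>0$ be the null inner product of one server's likelihood ratios at $f$ and $g$. The bound then reads $\int k^m\,d\pi^{\otimes2}\le(\int k\,d\pi^{\otimes2})^m$. Since $k$ is not constant, Jensen's inequality gives the strict reverse. Our argument confirms the rates of \cite{CCV} independently.

\subsection{Organization of the paper}

Section \ref{sec:rates} states the rates. Section \ref{sec:tests} constructs the tests, and Section \ref{sec:lower} presents the lower bound. Section \ref{sec:disc} discusses what remains open. The proofs are in Appendices \ref{app:lower}--\ref{app:main}.

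\subsection{Notation and standard tools}

The letters $c,C$ denote positive universal constants that may change between occurrences. The constants $c_\alpha,C_\alpha$ depend only on $\alpha$. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The \emph{sensitivity} of a statistic is the largest change caused by replacing one observation. The uniform law on the unit sphere of $\R^k$ is $\omega_k$. We use the following facts; see \cite{BLM,DS}.

\begin{itemize}
\item[(T1)] The entropy inequality: $\E_Qg\le\KL(Q\|P)+\log\E_Pe^g$.
\item[(T2)] Let $X_1,\dots,X_n$ be independent, and let $X^{i}$ be $X$ with the $i$th entry resampled. Then $\Var F\le\frac12\sum_i\E(F(X)-F(X^{i}))^2$. If $F$ has sensitivity $b$, then $\log\E e^{t(F-\E F)}\le t^2nb^2/8$.
\item[(T3)] An $L$-Lipschitz function $F$ of a standard normal vector satisfies $\log\E e^{t(F-\E F)}\le t^2L^2/2$.
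\item[(T4)] For independent random signs $\varepsilon_i$, a $1$-Lipschitz $\psi$ and $t$ ranging over a bounded subset of $\R^n$, $\E\sup_t\sum_i\varepsilon_i\psi(t_i)\le\E\sup_t\sum_i\varepsilon_it_i$.
\item[(T5)] An $n\times k$ standard Gaussian matrix $\xi$ satisfies $\E\|\xi\|^2\le3(n+k)$. If $k\ge n$, then $\E\|\xi\xi^\top-kI_n\|\le w_0\sqrt{nk}$ for a universal constant $w_0$.
\item[(T6)] For $v\sim\omega_k$ and a unit vector $e$, the even moments of $\sqrt k\langle e,v\rangle$ are at most those of $N(0,1)$. By (T1), every law $Q$ on the sphere therefore satisfies
\[
\|\E_Qv\|^2\le\frac2k\KL(Q\|\omega_k),\qquad \E_Q\langle e,v\rangle^2\le\frac4k\big(1+\KL(Q\|\omega_k)\big).
\]
\end{itemize}

\section{Minimax optimal testing rates under privacy constraints}\label{sec:rates}

\subsection{Description of the minimax separation rate}

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ and $\star\in\{\SHR,\LR\}$. There are constants $\underline c,\overline C>0$, depending only on $\alpha,s,R$, such that the following holds for all $m,n\ge1$, $\sigma>0$, $\epsilon\ge0$ and $\delta\in[0,1]$.
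\begin{itemize}
\item[(i)] If $n\nu^2\ge\overline C$ and $\rho\ge\overline C(\rho_\star\wedge1)$, then $\cR_\star(\rho)\le\alpha$.
\item[(ii)] If $\rho\le\underline c(\rho_\star\wedge1)$, then $\cR_\star(\rho)\ge1-\alpha$.
\item[(iii)] If $n\nu^2\le\underline c$, then $\cR_\star(\rho)\ge1-\alpha$ whenever $H_\rho^{s,R}$ is nonempty.
\end{itemize}
\end{theorem}

The truncation at one only reflects that the Besov ball is bounded. The next corollary is the sharp form of Theorems 1 and 2 of \cite{CCV}.

\begin{corollary}\label{cor:ccv}
Consider sequences with $\epsilon\le1$, $0\le\delta\le\epsilon/\sqrt m$ and $mn^2\epsilon^2\to\infty$. Suppose that $\rho=O(1)$ and
\begin{equation}\label{eq:ccv}
\rho^2\asymp\Big(\frac{\sigma^2}{mn}\Big)^{\frac{2s}{2s+1/2}}+\min\bigg\{h_\star,\ \Big(\frac{\sigma^2}{\sqrt m\,n\sqrt{1\wedge n\epsilon^2}}\Big)^{\frac{2s}{2s+1/2}}+\frac{\sigma^2}{mn^2\epsilon^2}\bigg\},
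\end{equation}
where
\[
h_\SHR=\Big(\frac{\sigma^2}{mn^{3/2}\epsilon\sqrt{1\wedge n\epsilon^2}}\Big)^{\frac{2s}{2s+1}},\qquad h_\LR=\Big(\frac{\sigma^2}{mn^2\epsilon^2}\Big)^{\frac{2s}{2s+3/2}}.
\]
Then $\cR_\star(M_N\rho)\to0$ for every $M_N\to\infty$, and $\cR_\star(M_N\rho)\to1$ for every $M_N\to0$. The first limit is attained by $(\epsilon,0)$-DP protocols.
\end{corollary}

When $mn^2\epsilon^2\ge1$, the condition on $\delta$ allows every $\delta\le1/N$. The condition on $mn^2\epsilon^2$ is absent from \cite{CCV}, but it cannot be dropped. For $n=1$, $\epsilon=N^{-3/4}$, $\sigma=N^{-1/2}$ and $\delta=N^{-2}$, the right-hand side of \eqref{eq:ccv} tends to zero polynomially. Yet $n\nu^2\to0$, so the risk tends to one by part (iii).

For $\epsilon>1$, the effective budget $\eta$ is $n\epsilon$ rather than $n\epsilon^2$. The terms in $\delta$ arise from servers that usually stay silent and occasionally respond with a much larger budget. For example, when $n=1$, $\epsilon=0$ and $N\delta$ is large, the rate is that of $N\delta$ non-private observations.

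Call a protocol \emph{sequential} if $Y^{(j)}$ may also depend on $Y^{(1)},\dots,Y^{(j-1)}$ and is DP for each value of these transcripts and of $U$.

\begin{corollary}\label{cor:seq}
For $\delta=0$, Theorem \ref{thm:main} holds for sequential protocols with the rate $\rho_\SHR$.
\end{corollary}

\subsection{Gaussian mean testing}

We derive Theorem \ref{thm:main} from the model $X_i^{(j)}\sim N(\theta,\sigma^2I_d)$, with null hypothesis $\theta=0$. Put
\[
\Lambda_\SHR=\sqrt d\wedge\big((\eta\wedge\sqrt\eta)+\zeta+\delta\sqrt d\big),\qquad
\Lambda_\LR=\sqrt d\wedge\big(\eta/\sqrt d+\zeta+\delta\sqrt d\big).
\]
Theorems \ref{thm:up} and \ref{thm:low} show that the critical value of $\|\theta\|^2$ is
\begin{equation}\label{eq:fd}
\varrho_\star^2(d)=\frac{\sigma^2}n\bigg(\frac d{m\Lambda_\star+\nu\sqrt d}+\frac1{\nu^2}\bigg).
\end{equation}
For $m=1$ we have $\nu\asymp1\wedge\sqrt n(\epsilon+\delta)$ and $\Lambda_\star\lesssim\nu\sqrt d$. Hence, for $\sigma=1$ and $r,\epsilon,\delta\le1$, the number of observations needed to test against $\|\theta\|\ge r$ under central DP is of exact order
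\[
\frac{\sqrt d}{r^2}+\frac{d^{1/3}}{r^{4/3}(\epsilon+\delta)^{2/3}}+\frac1{r(\epsilon+\delta)}.
\]
The lower bound in this special case is due to Narayanan \cite{Nar}. Our upper bound removes the logarithmic factors from the one in \cite{Nar}.

\section{Optimal differentially private testing procedures}\label{sec:tests}

\begin{theorem}\label{thm:up}
Let $\alpha\in(0,1)$ and $d\ge1$, and suppose that $n\nu^2\ge C_\alpha$. In the $d$-dimensional model, some protocol in $\mathscr T_\star^{(\epsilon,\delta)}$ has risk at most $\alpha$ against $\{\|\theta\|\ge C_\alpha\varrho_\star(d)\}$.
\end{theorem}

In this section and in Appendix \ref{app:upper} we take $\sigma=1$ and write $\mu=\sqrt n\,\theta$. A protocol \emph{detects} a set of values of $\mu$ if its risk against that set is at most $\alpha$. Procedures I--III are $(\epsilon,0)$-DP and require $\epsilon>0$. Procedure IV is $(0,\delta)$-DP and requires $\delta>0$. Put
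\[
\nu_0=\sqrt{m(1\wedge\eta)},\qquad \bar\eta=\eta\wedge d,\qquad \ell(\mu)=\frac{\|\mu\|^2}{\sqrt d}\wedge\|\mu\|\wedge\sqrt n .
\]

One construction is used repeatedly. For $x\in(\R^k)^n$ and a unit vector $v\in\R^k$, let
\[
H_x(v)=\sum_{i=1}^n\psi(\langle v,x_i\rangle),\qquad \psi(t)=\tau\tanh(t/\tau),\qquad \tau=400\sqrt{1+k/n}.
\]
For $\lambda>0$, define a law on the sphere and a statistic by
\[
\cG_x(dv)\propto e^{\lambda H_x(v)/\sqrt n}\,\omega_k(dv),\qquad
F_\lambda(x)=\frac{\sqrt n}\lambda\log\int e^{\lambda H_x(v)/\sqrt n}\,\omega_k(dv).
\]
Both $H_x(v)$ and $F_\lambda$ have sensitivity at most $2\tau$. Consequently, one draw from $\cG_x$ is $(4\tau\lambda/\sqrt n,0)$-DP.

\begin{lemma}\label{lem:gibbs}
Let $\mu\in\R^k$ with $\|\mu\|\le4\sqrt k$, and let $0<\lambda\le\sqrt k/100$. A draw $v$ from $\cG_X$ satisfies $\E_\mu\langle v,\mu\rangle\ge\lambda\|\mu\|^2/(2k)$. If $\lambda=\sqrt k/100$, then also
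\[
\E_\mu F_\lambda-\E_0F_\lambda\ge\frac{\sqrt n\,\|\mu\|^2}{400\sqrt k}.
\]
\end{lemma}

\subsection{Private testing procedure I: low privacy-budget strategy}

We need a statistic of bounded sensitivity that behaves like $\|\sum_ix_i\|$. Let $C_0$ and $D$ be large universal constants, chosen in Appendix \ref{app:stat}. If $d\le C_0n$, take $k=d$ and use
\[
F_1=F_{\sqrt d/100},\qquad F_2(x)=\max_{\|v\|=1}H_x(v).
\]
If $d>C_0n$, put $\Phi(J)=(\|\sum_{i\in J}x_i\|^2-|J|d)/\sqrt{nd}$ for $J\subseteq[n]=\{1,\dots,n\}$, and use
\begin{equation}\label{eq:maxmin}
F_1(x)=F_2(x)=\max_{J\subseteq[n]}\ \min_{J'\subseteq J}\big\{\Phi(J')+D|J\setminus J'|-D(n-|J|)\big\}.
\end{equation}

\begin{lemma}\label{lem:stat}
The statistics $F_1,F_2$ have sensitivity at most a universal constant $C_1$. For every $\mu\in\R^d$,
\[
\max_{l=1,2}\big(\E_\mu F_l-\E_0F_l\big)\ge c\sqrt n\,\ell(\mu).
\]
\end{lemma}

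Server $j$ releases $Y_l^{(j)}=F_l(X^{(j)})+W_l^{(j)}$ for $l=1,2$, where the $W_l^{(j)}$ are independent Laplace variables with scale $2C_1/\epsilon$. This is $(\epsilon,0)$-DP. By (T2), each $Y_l^{(j)}$ has variance at most $Cn/(1\wedge\eta)$ under every $\mu$. Define
\[
T_{\rm I}=\ind\Big\{\max_{l=1,2}\frac1m\sum_j\big(Y^{(j)}_l-\E_0F_l\big)\ge\kappa_\alpha\sqrt n/\nu_0\Big\}
\]
with $\kappa_\alpha$ large. Lemma \ref{lem:stat} and Chebyshev's inequality give the following.

\begin{proposition}\label{prop:I}
The test $T_{\rm I}$ detects $\{\ell(\mu)\ge C_\alpha/\nu_0\}$.
\end{proposition}

\subsection{Private testing procedure II: high privacy-budget strategy}

Let $k=\lceil\bar\eta\rceil$ and $\lambda=\sqrt{\bar\eta}/3000$. Server $j$ uses its own randomness to draw a uniformly distributed $d\times k$ matrix $O_j$ with orthonormal columns. It draws $v_j$ from $\cG_x$ with $x=(O_j^\top X_i^{(j)})_{i\le n}$, and releases the unit vector $Y^{(j)}=O_jv_j$.

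This is $(\epsilon,0)$-DP. Indeed, $1+k/n\le2+\epsilon$ and $(2+\epsilon)(\epsilon\wedge\epsilon^2)\le3\epsilon^2$, so $4\tau\lambda/\sqrt n\le\epsilon$. For $m\ge2$, define
\[
T_{\rm II}=\ind\Big\{\frac1{m(m-1)}\sum_{j\ne j'}\langle Y^{(j)},Y^{(j')}\rangle\ge\frac{\kappa_\alpha}{m\sqrt d}\Big\}.
\]

\begin{proposition}\label{prop:II}
Suppose that $\nu_0\ge C_\alpha$, and run Procedures I and II with budget $\epsilon/2$ each. Then $T_{\rm I}\vee T_{\rm II}$ detects $\{\|\mu\|^2\ge C_\alpha d^{3/2}/(m\bar\eta)\}$.
\end{proposition}

\subsection{Private testing procedure III: shared randomness strategy}

Let $U$ be a shared, uniformly distributed $d\times k$ matrix with orthonormal columns, where $k=\lceil\bar\eta\rceil$. The servers run the protocol of Proposition \ref{prop:II} in dimension $k$ on the observations $U^\top X_i^{(j)}$.

\begin{proposition}\label{prop:III}
If $\nu_0\ge C_\alpha$, this protocol detects $\{\|\mu\|^2\ge C_\alpha d/(m(\bar\eta\wedge\sqrt{\bar\eta}))\}$.
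\end{proposition}

\subsection{Private testing procedure IV: spending $\delta$}

Each server independently runs an $(\epsilon',0)$-DP procedure with probability $\pi$, and otherwise stays silent. Neighbouring data sets then give transcripts at total variation distance at most $\pi(1\wedge\epsilon')$. The protocol is therefore $(0,\delta)$-DP if $\pi(1\wedge\epsilon')\le\delta$. Put
\[
\nu_1=\sqrt m\wedge m\zeta\wedge\sqrt{m\zeta},\qquad \Lambda_1=\sqrt d\wedge(\zeta+\delta\sqrt d).
\]

\begin{proposition}\label{prop:IV}
There is a $(0,\delta)$-DP local randomness protocol that detects $\{\ell(\mu)\ge C_\alpha/\nu_1\}$. If $m\Lambda_1\ge C_\alpha\sqrt d$, there is also one that detects $\{\|\mu\|^2\ge C_\alpha d/(m\Lambda_1)\}$.
\end{proposition}

\section{The minimax private testing lower bound}\label{sec:lower}

\begin{theorem}\label{thm:low}
Let $\alpha\in(0,1)$ and $T\in\mathscr T_\star^{(\epsilon,\delta)}$.
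\begin{itemize}
\item[(a)] In the $d$-dimensional model, for every $0<r\le c_\alpha\varrho_\star(d)$ there is a $\theta$ with
\[
\|\theta\|_\infty\le r/\sqrt d,\qquad \|\theta\|\ge r/\sqrt2,\qquad \P_0(T=1)+\P_\theta(T=0)\ge1-\alpha .
\]
\item[(b)] If $n\nu^2\le c_\alpha$, then the two error probabilities sum to at least $1-\alpha$ against every signal, in finite or infinite dimension.
\end{itemize}
\end{theorem}

The proof of (a), given in Appendix \ref{app:lower}, has three steps. Let $\beta(\mu)=\P_\theta(T=1)$, where $\mu=\sqrt n\,\theta/\sigma$.

\emph{Step 1.} We bound what one private transcript retains of a scalar score, and we bound its Fisher information matrix. These bounds lose no logarithm in $\delta$.

\emph{Step 2.} We deduce that $\|\nabla\beta\|\lesssim\nu$ everywhere. We also deduce that every large subspace contains a large subspace on which the trace of $\nabla^2\beta$ is at most of order $m\Lambda_\star+\nu\sqrt d$. This is the only step that distinguishes shared from local randomness.

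\emph{Step 3.} We minimize $\beta(\mu)-b\|\mu\|^2$ over a cube. For a suitable $b$, Step 2 forces at least half of the coordinates of the minimizer to the boundary. The minimizer is then a separated alternative at which the test has low power.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} determines the order of the separation rate for known smoothness at every privacy level. It does not identify sharp constants, and it makes no attainability claim when $n\nu^2$ lies between two constants. We also do not claim that the statistics can be computed in polynomial time.

Adaptation to unknown $s$ is not treated here. The adaptive tests of \cite{CCV} lose logarithmic factors, and the results of \cite{CCV2} for estimation suggest that some loss is unavoidable. The exact oracle rate provides the benchmark for that question. Servers with unequal sample sizes or budgets, and sequential protocols with large $\delta$, are also left open.

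\appendix

\section{Proof of the lower bound, Theorem \ref{thm:low}}\label{app:lower}

\subsection{Step 1: The information in one transcript}

In this subsection $X=(X_1,\dots,X_n)$ is an i.i.d.\ $N(0,I_d)$ sample, $Y$ is an $(\epsilon,\delta)$-DP transcript of $X$, and $Z=n^{-1/2}\sum_iX_i$. For a set $\cA$ with $p_\cA=\P(Y\in\cA)>0$, let $D_\cA$ be the Kullback--Leibler divergence of the law of $X$ given $Y\in\cA$ from the law of $X$.

\begin{lemma}\label{lem:event}
We have $D_\cA\le2(1+\eta)+2\log(1+\zeta/p_\cA)$.
\end{lemma}

\begin{proof}
Put $\phi(x)=\P(Y\in\cA\mid X=x)$, $\epsilon'=\epsilon\vee n^{-1/2}$ and $\delta'=\delta/(e^{\epsilon'}-1)\le\zeta$. For neighbouring $x,x'$, privacy gives $\phi(x)+\delta'\le e^{\epsilon'}(\phi(x')+\delta')$. Thus $F=\log(\phi+\delta')$ has sensitivity at most $\epsilon'$ and oscillation at most $n\epsilon'$. By (T2) and Jensen's inequality,
\[
\log\E e^{2F}\le2\E F+\big(n\epsilon'^2/2\wedge2n\epsilon'\big)\le2\log(p_\cA+\zeta)+2(1+\eta).
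\]
Finally, $D_\cA\le\log\E(\phi/p_\cA)^2\le\log\E e^{2F}-2\log p_\cA$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $h(X)$ be centred with $\E e^{|h|/4}\le3$, and put $Q=\E[h\mid Y]$. Then $\E Q^2\le C(1\wedge(\eta+\zeta))$. If $Q_1,\dots,Q_m$ are independent variables of this form, then $\E|\sum_jQ_j|\le C\nu$.
\end{lemma}

\begin{proof}
We always have $\E Q^2\le\E h^2\le C$, which proves both claims when $\eta\ge1$. So let $\eta<1$. Then $\epsilon<1$ and $\eta=n\epsilon^2$.

For a bounded $g\ge0$, the function $G(x)=\E[g(Y)\mid X=x]$ satisfies
\[
|G(x)-G(x')|\le2\epsilon\,(G(x)\vee G(x'))+\delta\|g\|_\infty
\]
at neighbouring $x,x'$. By (T2), $\Var G\le C(\eta\,\E g^2+\zeta^2\|g\|_\infty^2)$. Splitting a general bounded $g$ into positive and negative parts and using Cauchy--Schwarz, we obtain
\[
\E[Qg(Y)]\le C\big(\sqrt{\eta\,\E g^2}+\zeta\|g\|_\infty\big).
\]
Apply this with $g=Q\ind\{|Q|\le t\}$, and with $g=\operatorname{sign}(Q)\ind\{|Q|>t\}$. For the latter, $\E g^2\le\E[|Q|;|Q|>t]/t$. Solving the resulting quadratic inequalities gives, for all $t>0$,
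\begin{equation}\label{eq:split}
\E[Q^2;|Q|\le t]\le C(\eta+t\zeta),\qquad \E[|Q|;|Q|>t]\le C(\eta/t+\zeta).
\end{equation}

Next let $\cA=\{Q>t\}$ or $\cA=\{Q<-t\}$, and suppose that $p_\cA>0$. By (T1) and Lemma \ref{lem:event},
\[
t\le4(\log3+D_\cA)\le20.5+8\log(1+\zeta/p_\cA).
\]
So $p_\cA\le2\zeta e^{-t/16}$ for $t\ge41$, and hence $\E[Q^2;|Q|>41]\le C\zeta$. Together with \eqref{eq:split}, this proves the first claim. It also gives $\E|\sum_jQ_j|\le C\sqrt{m(1\wedge(\eta+\zeta))}$.

Finally, split each $Q_j$ at the level $t=\sqrt{m\eta}+m\zeta$ and centre both parts. By \eqref{eq:split},
\[
\E\Big|\sum_jQ_j\Big|\le C\sqrt{m\eta+mt\zeta}+C(m\eta/t+m\zeta)\le Ct .
\]
The smaller of our two bounds is at most $C\nu$.
\end{proof}

Let $S=S(Y)=\E[Z\mid Y]$ and $\Xi=\E SS^\top$. Then $0\preceq\Xi\preceq I_d$.

\begin{lemma}\label{lem:matrix}
For every positive semidefinite matrix $B$,
\begin{equation}\label{eq:B}
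\Tr(B\Xi)\le C\big(\eta\|B\|+\zeta\|B\|_F+\delta\Tr B\big).
\end{equation}
Consequently, $\Tr\Xi\le C\sqrt d\,\Lambda_\LR$ and $\|\Xi\|_F\le C\Lambda_\SHR$.
\end{lemma}

\begin{proof}
We may assume that $Y$ takes finitely many values, each with positive probability. Indeed, finite discretizations of $S(Y)$ are private, and the conditional means of $Z$ given finer and finer discretizations converge to $S$ in $L_2$.

\emph{The excess privacy loss.} Let $w_{y,i}$ be the density of $X_i$ given $Y=y$ with respect to $N(0,I_d)$. With $\xi\sim N(0,I_d)$, define
\[
\gamma(y)=\frac1n\sum_i\E\big[(w_{y,i}(\xi)-e^\epsilon)_++(1-e^\epsilon w_{y,i}(\xi))_+\big].
\]
The law of $Y$ given $X_i$ and the law of $Y$ satisfy the DP inequality in both directions. Summing over $y$ gives $\E\gamma(Y)\le2\delta$.

Let $[t]_\tau$ denote $t$ clipped to $[-\tau,\tau]$; in this proof $\tau>0$ is a free parameter. For every unit vector $e$,
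\begin{equation}\label{eq:clip}
\frac1{\sqrt n}\sum_i\E\big[[\langle e,X_i\rangle]_\tau\,\big|\,Y=y\big]\le3\sqrt\eta+\tau\sqrt n\,\gamma(y).
\end{equation}
For $\epsilon\le1$, this follows from $|w-1|\le(e^\epsilon-1)+(w-e^\epsilon)_++(1-e^\epsilon w)_+$ and $\E[\langle e,\xi\rangle]_\tau=0$. For $\epsilon>1$, write $w=(w\wedge e^\epsilon)+(w-e^\epsilon)_+$ and $t=\langle e,\xi\rangle$, and use
\[
\E[(w\wedge e^\epsilon)|t|]\le\sqrt{2\epsilon}+e^\epsilon\,\E[|t|;|t|>\sqrt{2\epsilon}]\le3\sqrt\epsilon .
\]

\emph{A dichotomy.} Fix an orthogonal projection $P$ of rank $k\ge1$, and put
\[
G_k(\gamma)=k\gamma+\big(k\wedge k^{1/3}(n\gamma^2)^{2/3}\big).
\]
Suppose that $\|PS\|\ge r$ and $\gamma\le\bar\gamma$ on a nonempty set $\cA$. We claim that, for a universal $C_2$,
\begin{equation}\label{eq:dich}
r^2\le C_2\big(\eta+G_k(\bar\gamma)\big)\qquad\text{or}\qquad p_\cA\le2\zeta e^{-r^2/40}.
\end{equation}
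Take a $1/2$-net of the unit sphere of the range of $P$ with at most $5^k$ points. Choose $e(y)$ in the net with $\langle e(y),S(y)\rangle\ge\|PS(y)\|/2$. Let $\mathbb Q$ be the law of $(e(Y),X)$ given $Y\in\cA$. Its divergence from the product of the uniform law on the net and the law of $X$ is at most $K=k\log5+D_\cA$. By (T1),
\begin{equation}\label{eq:crude}
r/2\le\E_{\mathbb Q}\langle e,Z\rangle\le\sqrt{2K}.
\end{equation}

We also need a finer bound. Let $t$ be standard normal with density $\varphi$. For $0<\lambda\le\tau$,
\[
\E e^{\lambda(t-[t]_\tau)}=1+2e^{-\tau^2/2}\int_0^\infty(\cosh\lambda u-1)e^{-\tau u}\varphi(u)\,du\le1+\frac{\lambda^2}2e^{-\tau^2/2}.
\]
Apply (T1) to $\lambda\sum_i(\langle e,X_i\rangle-[\langle e,X_i\rangle]_\tau)$ and optimize over $\lambda\le\tau$. The $\mathbb Q$-mean of the sum is then at most $\sqrt{2nK}e^{-\tau^2/4}+2K/\tau$. With \eqref{eq:clip}, this gives
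\begin{equation}\label{eq:fine}
r\le C\Big(\sqrt\eta+\tau\sqrt n\,\bar\gamma+\frac{\sqrt K}{\tau^2}+\frac K{\tau\sqrt n}\Big)\qquad\text{for all }\tau>0.
\end{equation}

Suppose first that $D_\cA\le8(k+\eta)$. If $\eta\ge k$, then \eqref{eq:crude} gives $r^2\le C\eta$. If $\eta<k$, then $K\le20k$, and \eqref{eq:crude} gives $r^2\le Ck$. In that case use \eqref{eq:fine} with
\[
\tau=\big(k/(n\bar\gamma^2)\big)^{1/6}\vee\big(k/(n\bar\gamma)\big)^{1/2},
\]
letting $\tau\to\infty$ if $\bar\gamma=0$. We get $r^2\le C(\eta+k\bar\gamma+k^{1/3}(n\bar\gamma^2)^{2/3})$. So the first alternative in \eqref{eq:dich} holds.

Suppose instead that $D_\cA>8(k+\eta)$. Lemma \ref{lem:event} gives $\log(1+\zeta/p_\cA)\ge D_\cA/4\ge2$, so $p_\cA\le2\zeta e^{-D_\cA/4}$. Also, \eqref{eq:crude} gives $r^2\le10D_\cA$. So the second alternative holds.

\emph{Summation.} For $r\in2^{\mathbb Z}$, apply \eqref{eq:dich} to
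\[
\cA_r=\big\{y:\ r\le\|PS(y)\|<2r,\ \ \|PS(y)\|^2>4C_2(\eta+G_k(\gamma(y)))\big\},
\]
with $\bar\gamma=\max_{\cA_r}\gamma$. The first alternative is impossible. Since $\sum_rr^2e^{-r^2/40}<\infty$, it follows that
\begin{equation}\label{eq:proj}
\E\|PS\|^2\le C\big(\eta+\zeta+\E G_k(\gamma(Y))\big).
\end{equation}

Let $b_1\ge\dots\ge b_d$ be the eigenvalues of $B$, and put $b_{d+1}=0$. Write $B=\sum_k(b_k-b_{k+1})P_k$ with projections $P_k$ of rank $k$. For $z\ge0$, the function $g(t)=t\wedge t^{1/3}z^{2/3}$ satisfies $g(0)=0$ and $\int_0^\infty(g')^2=4z/3$. Summation by parts and Cauchy--Schwarz, with $z=n\gamma^2$, give
\[
\sum_k(b_k-b_{k+1})G_k(\gamma)\le\gamma\Tr B+2\sqrt n\,\gamma\,\|B\|_F .
\]
Now \eqref{eq:proj}, $\E\gamma(Y)\le2\delta$ and $\|B\|\le\|B\|_F$ prove \eqref{eq:B}.

Taking $B=I_d$ and using $\Xi\preceq I_d$ bounds the trace. Taking $B=\Xi$ shows that $x=\|\Xi\|_F$ satisfies
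\[
x^2\le C\eta(1\wedge x)+C(\zeta+\delta\sqrt d)x .
\]
Together with $x\le\sqrt d$, this gives $x\le C\Lambda_\SHR$.
\end{proof}

\subsection{Step 2: Derivatives of the power function}

\begin{lemma}\label{lem:hess}
Let $T\in\mathscr T_\star^{(\epsilon,\delta)}$ and $\mu\in\R^d$. Then $\|\nabla\beta(\mu)\|\le C\nu$. Every subspace $V$ with $\dim V>d/2$ contains a subspace of dimension at least $d/4$ whose projection $\Pi$ satisfies
\[
\Tr\big(\Pi\nabla^2\beta(\mu)\big)\le C_3\big(m\Lambda_\star+\nu\sqrt d\big),
\]
where $C_3$ is universal.
\end{lemma}

\begin{proof}
Work under $\P_\theta$ and put $Z_j=n^{-1/2}\sum_i(X_i^{(j)}-\theta)/\sigma$. Each transcript is also private as a function of the standardized observations, so Step 1 applies conditionally on $U$. The function $\beta$ is smooth, and differentiating the Gaussian density gives
\[
\nabla\beta=\E\Big[T\sum_jZ_j\Big],\qquad
\nabla^2\beta=\E\Big[T\Big(\sum_{j,j'}Z_jZ_{j'}^\top-mI_d\Big)\Big].
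\]
Given $U$, the pairs $(X^{(j)},Y^{(j)})$ are independent. Put $S_j=\E[Z_j\mid Y^{(j)},U]$. For a unit vector $e$, Lemma \ref{lem:scalar} with $h=\langle e,Z\rangle$ gives
\[
|\langle e,\nabla\beta\rangle|\le\E\Big|\sum_j\langle e,S_j\rangle\Big|\le C\nu .
\]

Let $\Pi$ be a projection of rank $k\ge1$. The function $h=(\|\Pi Z\|^2-k)/\sqrt k$ satisfies $\E e^{|h|/4}\le2e^{1/8}\le3$. With $Q_j$ the conditional mean of $h$ at server $j$,
\begin{equation}\label{eq:hess}
\Tr(\Pi\nabla^2\beta)=\E\Big[T\Big(\sqrt k\sum_jQ_j+\sum_{j\ne j'}\langle\Pi S_j,\Pi S_{j'}\rangle\Big)\Big].
\end{equation}
By Lemma \ref{lem:scalar}, the first sum contributes at most $C\nu\sqrt d$. Let $\Xi_j=\E[S_jS_j^\top\mid U]$ and $\bar\Xi=\sum_j\Xi_j$. Given $U$, the second sum has second moment
\[
2\sum_{j\ne j'}\Tr(\Pi\Xi_j\Pi\Xi_{j'})\le2\|\Pi\bar\Xi\Pi\|_F^2 .
\]

With shared randomness, let $\Pi$ project onto $V$. Lemma \ref{lem:matrix} gives $\|\Pi\bar\Xi\Pi\|_F\le Cm\Lambda_\SHR$.

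With local randomness, $\bar\Xi$ is deterministic. Compress it to $V$, and let $\Pi$ project onto the eigenvectors with the $\lceil\dim V/2\rceil$ smallest eigenvalues. These eigenvalues are at most $4\Tr\bar\Xi/d$. Hence $\|\Pi\bar\Xi\Pi\|_F\le4\Tr\bar\Xi/\sqrt d\le Cm\Lambda_\LR$.
\end{proof}

\subsection{Step 3: The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm:low}(a)]
Put $t=\sqrt n\,r/(\sigma\sqrt d)$ and $b=3C_3(m\Lambda_\star+\nu\sqrt d)/d$. Let $\mu^*$ minimize $\beta(\mu)-b\|\mu\|^2$ over $[-t,t]^d$. Let $V$ be spanned by the coordinates with $|\mu^*_i|<t$. By the second-order condition for a minimum, $\nabla^2\beta(\mu^*)\succeq2bI$ on $V$.

If $\dim V>d/2$, the projection in Lemma \ref{lem:hess} would satisfy $bd/2\le\Tr(\Pi\nabla^2\beta(\mu^*))\le bd/3$. This is impossible, so at least $d/2$ coordinates of $\mu^*$ equal $\pm t$. The vector $\theta=\sigma\mu^*/\sqrt n$ therefore has the required norms.

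Comparing $\mu^*$ with the origin, and also using the gradient bound, we get
\[
\beta(\mu^*)-\beta(0)\le\min\big\{b\,t^2d,\ C\nu\,t\sqrt d\big\}.
\]
By assumption, $t^2d\le2c_\alpha^2\max\{3C_3/b,\ \nu^{-2}\}$. The minimum is thus at most $\alpha$ when $c_\alpha$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(b)]
If $n\nu^2<1$, then $\epsilon<1$ and $m\zeta<1$, so $\sqrt n\,\nu=n\sqrt m\,\epsilon+mn\delta$. Changing the observations one at a time shows that any two data sets satisfy the DP inequality with parameters $(n\epsilon,3n\delta)$.

Fix $U$, and let $p_0,p_1$ be the densities of one transcript under the null and under the signal. Then $\int(p_1-e^{n\epsilon}p_0)_+\le3n\delta$, and
\[
\sqrt{p_1}-\sqrt{p_0}\le(e^{n\epsilon/2}-1)\sqrt{p_0}+\sqrt{(p_1-e^{n\epsilon}p_0)_+}.
\]
The same holds with the roles exchanged. So the squared Hellinger distance is at most $C(n^2\epsilon^2+n\delta)$. It is subadditive over servers. The squared total variation distance between the joint laws is therefore at most $C(mn^2\epsilon^2+mn\delta)\le C\sqrt{c_\alpha}$.
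\end{proof}

\section{Proofs related to the optimal testing strategies}\label{app:upper}

Write $X_i=\xi_i+\mu/\sqrt n$ with standard normal $\xi_i$, and let $X$ and $\xi$ be the matrices with these rows.

We use one consequence of the divergence theorem. Let $w$ be a smooth vector field on $\R^k$ that commutes with all orthogonal maps. If $\dv w\ge b$ on a centred ball, then $\langle w(\mu),\mu\rangle\ge b\|\mu\|^2/k$ on that ball. In particular, for a smooth orthogonally invariant function $\phi$,
\begin{equation}\label{eq:radial}
\Delta\phi\ge b\ \text{ on a centred ball}\quad\Longrightarrow\quad\phi(\mu)-\phi(0)\ge\frac{b\|\mu\|^2}{2k}\ \text{ on that ball.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:gibbs}}

Write $\cG[\cdot]$ for the average under $\cG_X$. Put $\bar v=\cG[v]$ and $L(v)=\lambda H_X(v)/\sqrt n$. For fixed $\xi$,
\[
\nabla_\mu L(v)=\lambda g(v)v,\qquad g(v)=\frac1n\sum_i\psi'(\langle v,X_i\rangle)\in[0,1].
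\]
Since $1-\psi'(t)\le t^2/\tau^2$, we have $1-g(v)\le\Gamma:=\|X\|^2/(n\tau^2)$. By (T5), $\E\|X\|^2\le6(n+k)+2\|\mu\|^2\le38(n+k)$. Hence $\E\Gamma\le1/100$.

We next show that $\bar v$ is short. Since $L$ is odd, $\log\int e^Ld\omega_k\ge0$. So $\KL(\cG_X\|\omega_k)\le\cG[L]$, and (T1) applied to $2L$ gives
\[
\KL(\cG_X\|\omega_k)\le\log\int e^{2L}\,d\omega_k .
\]
For fixed $v$, the variable $L(v)$ is $\lambda$-Lipschitz in $\xi$, and its mean is at most $\lambda\|\mu\|$. By (T6), Jensen's inequality and (T3),
\[
\E\|\bar v\|^2\le\frac2k\big(2\lambda^2+2\lambda\|\mu\|\big)\le\frac16 .
\]

Differentiating the average gives
\[
\dv_\mu\bar v=\lambda\,\cG\big[g(v)(1-\langle\bar v,v\rangle)\big]\ge\lambda(1-\Gamma)_+(1-\|\bar v\|^2)\ge\lambda(1-\Gamma-\|\bar v\|^2).
\]
The equivariant field $\mu\mapsto\E_\mu v$ thus has divergence at least $\lambda/2$ on the ball of radius $4\sqrt k$. This proves the first claim.

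Since $|\psi''|\le1/\tau$, we also have
\[
\Delta_\mu F_\lambda=\cG[\Delta_\mu H_X]+\lambda\sqrt n\big(\cG[g^2]-\|\cG[gv]\|^2\big)\ge-\frac1\tau+\lambda\sqrt n\big(1-4\Gamma-\|\bar v\|^2\big).
\]
Here we used $\cG[g^2]\ge1-2\Gamma$ and $\|\cG[gv]\|^2\le\|\bar v\|^2+2\Gamma$. For $\lambda=\sqrt k/100$, the mean of the right-hand side is at least $\sqrt{nk}/200$. Now apply \eqref{eq:radial}. \qed

\subsection{Proof of Lemma \ref{lem:stat}}\label{app:stat}

\emph{The case $d\le C_0n$.} Both statistics have sensitivity at most $800\sqrt{1+C_0}$. For $\|\mu\|\le4\sqrt d$, apply Lemma \ref{lem:gibbs} to $F_1$.

Now let $\|\mu\|>4\sqrt d$. By symmetry and (T4), $\E_0F_2\le\sqrt{nd}$. For a standard normal $z$, the function $t\mapsto\E\psi(t+z)$ is increasing and vanishes at zero. Its derivative is at least $1-(t^2+1)/\tau^2\ge1/2$ on $[0,\tau/2]$. Taking $v=\mu/\|\mu\|$ gives
\[
\E_\mu F_2\ge\frac n2\Big(\frac{\|\mu\|}{\sqrt n}\wedge\frac\tau2\Big)\ge2\sqrt{nd}.
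\]
So $\E_\mu F_2-\E_0F_2\ge\frac12\E_\mu F_2\ge\frac14\sqrt n\,(\|\mu\|\wedge\sqrt n)$.

\medskip\noindent\emph{The case $d>C_0n$.} Let $F$ be the statistic \eqref{eq:maxmin}. Put
\[
\Psi(J)=\min_{J'\subseteq J}\{\Phi(J')+D|J\setminus J'|\},\qquad F_I=\max_{J\subseteq I}\{\Psi(J)-D|I\setminus J|\},
\]
so that $F=F_{[n]}$. For $i\in J$ we have $\Psi(J)\le\Psi(J\setminus\{i\})+D$. Considering separately the sets $J$ that contain $i$ and those that do not gives $|F_{[n]}-F_{[n]\setminus\{i\}}|\le D$. The second statistic does not depend on $x_i$, so $F$ has sensitivity at most $2D$.

Let $e=\mu/\|\mu\|$, or any unit vector if $\mu=0$, and put
\[
u=\frac{\|\mu\|^2}{\sqrt{nd}},\qquad W=\frac{\|\xi\xi^\top-dI_n\|}{\sqrt{nd}},\qquad V=\frac1n\sum_i\langle\xi_i,e\rangle^2 .
\]
Then $\E W\le w_0$ and $\E V=1$. Expand the square in $\Phi(J)$. The cross term is at most $2|J|\,n\|\theta\|\sqrt V\le\frac12|J|^2\|\theta\|^2+2n^2V$ in absolute value. Hence, for all $J$,
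\begin{equation}\label{eq:Phi}
\frac{|J|^2}{2n^2}\,u-W-2V\ \le\ \frac{\Phi(J)}n\ \le\ \frac32u+W+2V .
\end{equation}
Fix $u_0=8(2w_0+3)$, $b_0=\frac32u_0+w_0+2$ and $D=16b_0$.

Suppose that $u\ge u_0$. Under the null, $F\le\max_J\Phi(J)\le nW$. Under $\mu$, take $J=[n]$ and distinguish whether $|J'|\ge n/2$. By \eqref{eq:Phi},
\[
F\ge n\big((u/8\wedge D/2)-W-2V\big).
\]
Therefore $\E_\mu F-\E_0F\ge n\ge\sqrt n\,\ell(\mu)$.

Suppose that $u\le u_0$, and put $B=\frac32u_0+W+2V$. Then $|\Phi|\le nB$ and $|\Psi|\le nB$. An optimal pair $(J,J')$ in \eqref{eq:maxmin} consequently satisfies $D|J\setminus J'|\le2nB$ and $D(n-|J|)\le2nB$. Since $\E B\le b_0$, we get $\E|J'|\ge3n/4$, and so $\E|J'|^2\ge n^2/2$.

The function $F$ is a bounded, locally Lipschitz selection from finitely many quadratics. Almost everywhere, its gradient is that of $\Phi(J')$ for the optimal $J'$. Thus
\[
\nabla_\mu\E_\mu F=\E_\mu\Big[\frac{2|J'|}{n\sqrt d}\sum_{i\in J'}X_i\Big].
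\]
Differentiate once more, now through the Gaussian density. With $Z=n^{-1/2}\sum_i\xi_i$,
\[
\Delta_\mu\E_\mu F=\E\Big[\frac{2|J'|}{n^{3/2}\sqrt d}\Big\langle\sum_{i\le n}\xi_i,\sum_{i\in J'}X_i\Big\rangle\Big].
\]
The inner product is at least $d|J'|-nW\sqrt{nd}-n|\langle Z,\mu\rangle|$. Hence
\[
\Delta_\mu\E_\mu F\ge2\sqrt{nd}\Big(\frac12-w_0\sqrt{\frac nd}-\frac{\|\mu\|}d\Big).
\]
We have $\|\mu\|/d\le\sqrt{u_0}(n/d)^{1/4}$. Choose $C_0\ge1$ so large that the bracket is at least $1/4$. Since $\E_\mu F$ is orthogonally invariant, \eqref{eq:radial} gives $\E_\mu F-\E_0F\ge\sqrt n\|\mu\|^2/(4\sqrt d)$. \qed

\subsection{Proof of Proposition \ref{prop:II}}

Halving $\epsilon$ changes $\eta$ by a factor of at most four, so we analyse each procedure with budget $\epsilon$.

Condition on $O=O_j$ and put $\mu'=O^\top\mu$. Let $Q_{\mu'}$ be the law of $v=v_j$. By invariance, $Q_0=\omega_k$. We claim that
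\begin{equation}\label{eq:klv}
\KL(Q_{\mu'}\|\omega_k)\le\tfrac12(1\wedge\lambda^2)\|\mu'\|^2\le C\lambda^2\|\mu'\|^2/k .
\end{equation}
The bound $\|\mu'\|^2/2$ is the data processing inequality. For the other bound, fix the noise. Passing from $0$ to $\mu'$ changes the exponent $L$ by at most $\lambda\|\mu'\|$ in absolute value. The two measures $\cG$ then have divergence at most $\lambda^2\|\mu'\|^2/2$, and averaging over the noise does not increase it. The last inequality in \eqref{eq:klv} holds because either $k=1$ or $\bar\eta\ge k/2$.

By \eqref{eq:klv} and (T6), $|\E_{\mu'}\langle v,\mu'\rangle|\le C\lambda\|\mu'\|^2/k$. Use this when $\|\mu'\|>4\sqrt k$, and Lemma \ref{lem:gibbs} otherwise. For every $\mu'$ we obtain
\[
\E_{\mu'}\langle v,\mu'\rangle\ge\frac\lambda k\Big(\frac{\|\mu'\|^2}2-\frac{C\|\mu'\|^4}k\Big).
\]
Let $w=\E_\mu Y^{(j)}$, which is parallel to $\mu$ by invariance. We have $\E\|\mu'\|^2=k\|\mu\|^2/d$ and $\E\|\mu'\|^4\le3k^2\|\mu\|^4/d^2$. So there is a universal $c_1\in(0,1]$ such that
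\begin{equation}\label{eq:w}
\|w\|\ge\frac{\lambda\|\mu\|}{4d}\qquad\text{whenever }\|\mu\|^2\le c_1d .
\end{equation}

Assume $0<\|\mu\|^2\le c_1d$, and let $\Sigma$ be the covariance matrix of $Y^{(j)}$. Averaging \eqref{eq:klv} over $O$ shows that the law of $Y^{(j)}$ has divergence at most $C\lambda^2\|\mu\|^2/d$ from $\omega_d$. By (T6) and \eqref{eq:w}, the eigenvalue of $\Sigma$ along $\mu$ is at most $4/d+C\|w\|^2$. If $d\ge2$, the other eigenvalues are equal by invariance, and so they are at most $2/d$.

The statistic in $T_{\rm II}$ has mean $\|w\|^2$ and variance
\[
\frac{2\|\Sigma\|_F^2}{m(m-1)}+\frac{4w^\top\Sigma w}m\le C\Big(\frac1{m^2d}+\frac{\|w\|^2}{md}+\frac{\|w\|^4}m\Big).
\]
Under the null, its mean is zero and its variance is $2/(m(m-1)d)$. Recall that $m\ge\nu_0^2$ is large. By Chebyshev's inequality, both errors are at most $\alpha/4$ once $\kappa_\alpha$ is large and $\|w\|^2\ge C_\alpha/(m\sqrt d)$. By \eqref{eq:w}, this covers
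\[
C_\alpha d^{3/2}/(m\bar\eta)\le\|\mu\|^2\le c_1d .
\]
If $\|\mu\|^2>c_1d$, then $\ell(\mu)\ge c_1$. Since $\nu_0$ is large, Proposition \ref{prop:I} with $\alpha/4$ in place of $\alpha$ covers these signals. \qed

\subsection{Proofs of Propositions \ref{prop:III} and \ref{prop:IV}}

\begin{proof}[Proof of Proposition \ref{prop:III}]
The ratio $\|U^\top\mu\|^2/\|\mu\|^2$ has the law of $\sum_{i\le k}z_i^2/\sum_{i\le d}z_i^2$ for standard normal $z_i$. It exceeds $c_\alpha k/d$ with probability at least $1-\alpha/2$. Since $\eta\wedge k=\bar\eta$, Proposition \ref{prop:II} in dimension $k$ requires $\|U^\top\mu\|^2\ge C_\alpha k^{3/2}/(m\bar\eta)$. It therefore suffices that $\|\mu\|^2\ge C_\alpha d\sqrt k/(m\bar\eta)$. Finally, $\bar\eta/\sqrt k\ge(\bar\eta\wedge\sqrt{\bar\eta})/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IV}]
The set of responding servers is independent of the data. It has at least $m'=\lceil m\pi/2\rceil$ members with probability at least $1-4/(m\pi)$, and surely if $\pi=1$. All servers use the same mechanism, so the test can be based on the first $m'$ responses.

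For the first claim, put $K=8/\alpha$ and use Procedure I with
\[
\pi=1\wedge(\zeta\vee K/m),\qquad \epsilon'=\delta/\pi .
\]
The corresponding value of $\nu_0^2$ is $m'(1\wedge\zeta^2/\pi^2)$. If $\zeta\ge1$, this is at least $m/2$. If $\zeta<1$, it is at least $m\zeta^2/(2\pi)\ge\frac12(m\zeta\wedge m^2\zeta^2/K)$. In both cases it is at least $\nu_1^2/(2K)$, and Proposition \ref{prop:I} applies.

For the second claim, take $\pi=1\wedge(\delta\vee\zeta/\sqrt d)$, and let $\epsilon'$ solve $n(\epsilon'\wedge\epsilon'^2)=d$. Then $1\wedge\epsilon'=1\wedge\sqrt{d/n}$, so $\pi(1\wedge\epsilon')\le\delta$. Also $\pi\sqrt d\ge\Lambda_1/2$, so $m\pi$ is large. Apply Proposition \ref{prop:II} with $m'$ servers, for which $\bar\eta=d$ and $\nu_0=\sqrt{m'}$. It detects $\|\mu\|^2\ge C_\alpha\sqrt d/m'$, and $\sqrt d/m'\le4d/(m\Lambda_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:up}}

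Let $\Lambda_0$ be the value of $\Lambda_\star$ at $\delta=0$. Then
\[
\Lambda_\star\le\Lambda_0+\Lambda_1,\qquad \nu_0\vee\nu_1\le\nu\le\nu_0+\nu_1 .
\]
Let $K\ge4$ be a large constant depending on $\alpha$.

Suppose that $m\Lambda_\star\le K\nu\sqrt d$. Then $n\varrho_\star^2(d)\ge(\sqrt d/\nu+\nu^{-2})/(K+1)$. Since $n\nu^2$ is large, $\|\theta\|\ge C_\alpha\varrho_\star(d)$ makes $\nu\,\ell(\mu)$ as large as required. Apply Proposition \ref{prop:I} if $\nu_0\ge\nu_1$, and the first part of Proposition \ref{prop:IV} otherwise.

Suppose that $m\Lambda_\star>K\nu\sqrt d$. It is then enough to detect $\|\mu\|^2\ge C_\alpha d/(m\Lambda_\star)$. There are two cases.

If $\Lambda_0\ge\Lambda_1$, then $K\nu_0\sqrt d/2<m\Lambda_0\le\nu_0^2\sqrt d$, so $\nu_0>K/2$. Proposition \ref{prop:II} applies for $\LR$, and Proposition \ref{prop:III} applies for $\SHR$.

If $\Lambda_1>\Lambda_0$, then $K\nu\sqrt d/2<m\Lambda_1\le2m\zeta\sqrt d$, so $m\zeta>\nu_1$. This forces $m\zeta>1$, and hence $\nu\ge1$. Thus $m\Lambda_1>K\sqrt d/2$, and the second part of Proposition \ref{prop:IV} applies. \qed

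\section{Proofs of the results in Section \ref{sec:rates}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In this proof, implied constants may depend on $s$ and $R$. Since $\nu\le m$, \eqref{eq:fd} gives $\varrho_\star^2(d)\asymp\tilde\varrho^2(d)$, where
\[
\tilde\varrho^2(d)=\frac{\sigma^2}n\max\Big\{\frac{\sqrt d}m,\ \min_{a\in\{1/2,1,3/2\}}\frac{d^a}{x_a},\ \frac1{\nu^2}\Big\}.
\]
Here $x_{1/2}=\nu+m\delta$ in both classes. For $\SHR$, $x_1=m(\eta\wedge\sqrt\eta)+m\zeta$ and $x_{3/2}=0$. For $\LR$, $x_1=m\zeta$ and $x_{3/2}=m\eta$.

The function $\tilde\varrho$ is continuous and nondecreasing on $(0,\infty)$, and $\tilde\varrho(2d)\le2\tilde\varrho(d)$. Let $d_*$ be the unique solution of $\tilde\varrho(d)=d^{-s}$. The curve $\sigma^2d^a/(nx)$ meets $d^{-2s}$ at height $r_a(x)$. Such crossing heights commute with maxima and minima of nondecreasing curves. Therefore $d_*^{-s}\asymp\rho_\star$. Let $L\ge1$ be the smallest integer with $2^L\ge d_*$.

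(i) Since $p\ge2$, every $f$ in the Besov ball satisfies $\|(f_{lk})_k\|_2\le R2^{-ls}$. In particular $\|f\|_2\lesssim1$. If $d_*<1$, the alternative is thus empty for large $\overline C$, and $T=0$ has risk zero.

If $d_*\ge1$, apply Theorem \ref{thm:up} to the levels $l\le L$. Their total dimension $d$ is at most $4d_*$, so $\varrho_\star(d)\lesssim d_*^{-s}$. The remaining levels have norm at most of order $d_*^{-s}$. For large $\overline C$, the first $L$ levels of every $f\in H_\rho^{s,R}$ therefore have norm at least $C_\alpha\varrho_\star(d)$.

(ii) Put $d=2^L\le2(d_*\vee1)$, and consider signals supported on level $L$. The other levels are pure noise. They can be absorbed into the servers' own randomness, which preserves privacy. Both $\varrho_\star(d)$ and $d^{-s}$ are at least of order $\rho_\star\wedge1$. For small $\underline c$, Theorem \ref{thm:low}(a) thus applies with $r=\sqrt2\rho$. The resulting signal has $\ell_2$-norm at least $\rho$, and its Besov norm is at most $d^sr\le R$.

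(iii) This is Theorem \ref{thm:low}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ccv}]
By the previous proof, $\rho_\star\wedge1\asymp\sup_{d\ge1}(\varrho_\star(d)\wedge d^{-s})$. The assumption $\delta\le\epsilon/\sqrt m$ gives $m\zeta\le\sqrt{m\eta}$ and $m\delta\le\nu_0$. So $\nu\asymp\nu_0$. If $\eta\le d$, then $m(\zeta+\delta\sqrt d)\le2\nu_0\sqrt d$. If $\eta>d$, then $\Lambda_\star=\sqrt d$ for every $\delta$. Hence $\varrho_\star(d)$ has the same order as for $\delta=0$.

Take $\delta=0$. Let $(a,x)=(1,m(\eta\wedge\sqrt\eta))$ for $\SHR$ and $(a,x)=(3/2,m\eta)$ for $\LR$. For $d\ge1$ we have $1/m\le\sqrt d/m$ and $1/(m\eta)\le d^a/x$. Therefore
\[
\varrho_\star^2(d)\asymp\frac{\sigma^2}n\Big(\frac{\sqrt d}m+\min\Big\{\frac{d^a}x,\ \frac{\sqrt d}{\nu_0}+\frac1{m\eta}\Big\}\Big).
\]
This curve meets $d^{-2s}$ at a height of order \eqref{eq:ccv}, so $\rho\asymp\rho_\star\wedge1$. Also $n\nu^2\asymp N\wedge mn^2\epsilon^2\to\infty$. Now apply Theorem \ref{thm:main} for each fixed $\alpha$, using $\delta=0$ in part (i).
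\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seq}]
Only the lower bounds need proof. Let $\mathcal F_j$ be generated by $U,Y^{(1)},\dots,Y^{(j)}$. Given $\mathcal F_m$, the local data sets are independent, and $X^{(j)}$ has its conditional law given $\mathcal F_j$. So \eqref{eq:hess} holds with $S_j$ and $Q_j$ defined by conditioning on $\mathcal F_j$, and these are martingale differences.

Given $\mathcal F_{j-1}$, Lemmas \ref{lem:scalar} and \ref{lem:matrix} bound the second moment of $Q_j$ and $\|\Xi_j\|$ by $C(1\wedge\eta)$, and they bound $\Tr\Xi_j$ by $C(\eta\wedge d)$. The gradient bound and the bound on the first sum in \eqref{eq:hess} follow. The second sum equals $2\sum_j\langle\Pi S_j,\sum_{j'<j}S_{j'}\rangle$. Its second moment is at most
\[
Cm^2(1\wedge\eta)(\eta\wedge d)=Cm^2\Lambda_\SHR^2 .
\]
Thus Lemma \ref{lem:hess} holds with $\star=\SHR$, and Step 3 is unchanged.

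For part (iii), the conditional log-likelihood ratio of each transcript is bounded by $n\epsilon\le1$. By the chain rule, the total divergence is at most $Cmn^2\epsilon^2$. Pinsker's inequality completes the proof.
\end{proof}

\end{document}
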